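# The exact nonlinear threshold for magnetic inhibition of the Rayleigh–Taylor instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a heavy fluid above a light one between no-slip walls, both incompressible, viscous and perfectly conducting. Y. Wang found the critical field strength $B_c$ for linear stability. We prove that in two dimensions a horizontal field of strength at least $B_c$ gives global nonlinear asymptotic stability. We also prove, in two and three dimensions, global nonlinear asymptotic stability when the vertical component of the field equals $B_c$. Thus Wang's linear criterion is the exact nonlinear criterion, endpoint included.

## 1. Introduction

### 1.1 The problem

Let $d\in\{2,3\}$, $\mathcal I=(-m,\ell)$ and $\Omega=\mathbb R^{d-1}\times\mathcal I$. Two fluids with densities $\rho_+>\rho_->0$ and viscosities $\mu_\pm>0$ satisfy

$$\rho(v_t+v\cdot\nabla v)-\operatorname{div}(\mu\mathbb Dv-PI+\mathbf B\otimes\mathbf B)=-g\rho e_d,$$
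$$\mathbf B_t+v\cdot\nabla\mathbf B=\mathbf B\cdot\nabla v,\qquad \operatorname{div}v=\operatorname{div}\mathbf B=0,\qquad v|_{\partial\Omega}=0,$$

where $\mathbb Dv=\nabla v+\nabla v^T$. The interface moves with the fluid, and velocity and traction are continuous across it. At equilibrium $v=0$, the field $\mathbf B=\bar B$ is constant, and the fluids occupy $\Omega_\pm=\Omega\cap\{\pm x_d>0\}$. Put $\Sigma=\{x_d=0\}$, write $[\,\cdot\,]$ for the jump across $\Sigma$, and set

$$\gamma=g(\rho_+-\rho_-),\qquad B_c^2=\frac{\gamma}{1/\ell+1/m}.$$

We use the Lagrangian formulation of [W1, W2]. Let $X=x+\eta(t,x)$ be the flow map from the equilibrium configuration. Then $u=v\circ X$ and $\mathbf B\circ X=\partial_{\bar B}X$, where $\partial_{\bar B}=\bar B\cdot\nabla$. Write

$$(\nabla u)_{ij}=\partial_ju_i,\qquad A=\operatorname{cof}\nabla X,\qquad \nabla^Xu=\nabla u\,(\nabla X)^{-1},\qquad \mathbb D^Xu=\nabla^Xu+(\nabla^Xu)^T.$$

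Now $\rho$ and $\mu$ depend only on $x_d$. With $q=P\circ X+g\int_0^{x_d}\rho$, the problem is

$$\begin{gathered}\eta_t=u,\qquad A:\nabla u=0,\qquad u(t)\in H^1_0(\Omega),\\ \rho u_t-\operatorname{div}\big((\mu\mathbb D^Xu-qI)A\big)=\partial_{\bar B}^2\eta+g\rho(A-I)e_d .\end{gathered}\tag{1.1}$$

The last equation holds in distributions on all of $\Omega$, so it contains the interface condition. Wang's pressure is $q+g\rho\eta_d$. As in [W2], the data satisfy

$$\eta_0,u_0\in H^1_0(\Omega),\qquad \det(I+\nabla\eta_0)=1,\qquad A_0:\nabla u_0=0.\tag{1.2}$$

For divergence-free $w\in H_0^1$, the quadratic form of the linearized potential energy is

$$K(w)=\|\partial_{\bar B}w\|_{L^2}^2+g\int\rho\,w\cdot\nabla w_d=\|\partial_{\bar B}w\|_{L^2}^2+g\int\rho\,\partial_d(w_d^2).$$

For two layers the last term is $-\gamma\|w_d\|_{L^2(\Sigma)}^2$.

### 1.2 Previous results

Wang [W1] showed that growing modes are absent exactly when $|\bar B|\ge B_c$, for vertical fields with $d=2,3$ and horizontal fields with $d=2$. Jiang, Jiang and Wang [JJW] evaluated $B_c$ and proved a weak form of nonlinear instability.

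For $d=3$, Wang [W2] proved nonlinear stability when $|\bar B_3|>B_c$, for piecewise $H^{17}\times H^{16}$ data. For $|\bar B_3|<B_c$ he proved that arbitrarily small data produce an interface displacement of fixed size. He left the case $|\bar B_3|=B_c$ explicitly open.

Jiang, Jiang and Zhao [JJZ] state the two-dimensional horizontal case as an open problem and explain why the method of [W2] fails there. As a first step they prove stability for a $C^2$ density in a periodic channel with Navier slip walls. For one homogeneous fluid, without buoyancy or an interface, see [LXZ, RXZ] and the recent [CHZ].

To my knowledge, both the horizontal no-slip Rayleigh–Taylor problem and the critical case have remained open.

### 1.3 New results

Let $k_0=d-1$ and

$$\mathcal X_k=L^2(\mathcal I;H^k(\mathbb R^{d-1})),\qquad \mathcal Y_k=\{f: f,\nabla f\in\mathcal X_k\},\qquad |(\eta,u)|_k=\|\nabla\eta\|_{\mathcal Y_k}+\|u\|_{\mathcal Y_k}.$$

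Inside norms, derivatives are taken separately in $\Omega_\pm$. So $|\cdot|_k$ is weaker than the piecewise $H^{k+2}\times H^{k+1}$ norm. Strong solutions are defined in Section 2.

**Theorem 1 (horizontal field).** *Let $d=2$, $\bar B=Be_1$ and $|B|\ge B_c$. If (1.2) holds and $\varepsilon=|(\eta_0,u_0)|_1$ is small enough, then (1.1) has a unique global strong solution. The interface is the graph of a function $h_\Sigma(t)$, and for all $t\ge0$*

$$\|(v,\mathbf B-\bar B)\|_{H^1}+\|\mathbf B\cdot\nabla(v,\mathbf B)\|_{H^1}+\|h_\Sigma\|_{H^{5/2}}\le C\varepsilon,$$
$$\|v\|_{L^2}\le C\varepsilon(1+t)^{-1/2},\qquad \|\mathbf B-\bar B\|_{L^2}+\|h_\Sigma\|_{L^2}\le C\varepsilon(1+t)^{-\nu}.$$

*Here $\nu=1/2$ if $|B|>B_c$ and $\nu=1/3$ if $|B|=B_c$. Moreover $v$, $\mathbf B-\bar B$ and $h_\Sigma$ tend to zero uniformly.*

*The same holds, with $\nu=1/2$, for every measurable profile $\rho(x_2)$ bounded above and away from zero, in the infinite or the periodic channel, provided*

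$$B^2>B_*^2:=\max\Big\{0,\ \sup_w\frac{-g\int\rho\,\partial_2(w_2^2)}{\|\partial_1w\|_{L^2}^2}\Big\}.$$

*The supremum is over divergence-free $w\in H_0^1$ with $\partial_1w\neq0$.*

**Theorem 2 (transversal field, including the critical strength).** *Let $d\in\{2,3\}$, $|\bar B_d|\ge B_c$, and let $k\ge d+4$ be an integer. If (1.2) holds and $\varepsilon=|(\eta_0,u_0)|_k$ is small enough, then (1.1) has a unique global strong solution, and*

$$|(\eta,u)(t)|_k+(1+t)^{(k-k_0)/4}|(\eta,u)(t)|_{k_0}\le C\varepsilon .$$

**Proposition 3 (sharpness).** *Let $d=2$, and let $\bar B$ be horizontal or vertical with $|\bar B|<B_c$. There are smooth data satisfying (1.2), arbitrarily small in any Sobolev norm, for which $\|h_\Sigma(t)\|_{L^2}$ is bounded away from zero as long as the solution exists and its interface is a graph.*

Together with the instability theorem of [W2], these results give the following criterion for asymptotic stability in the class (1.2).

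| Setting | Asymptotically stable if and only if |
|---|---|
| $d=2$, horizontal or vertical field | $\lvert\bar B\rvert\ge B_c$ |
| $d=3$, any constant field | $\lvert\bar B_3\rvert\ge B_c$ |

### 1.4 The method

A horizontal field exerts no restoring force on the shear $\partial_2\eta_1$, and the walls and interface obstruct normal differentiation. We therefore do not try to prove $\nabla v\in L^1_tL^\infty$, or to keep $\nabla\eta$ small. We use coordinates in which field lines are horizontal. In them, with exactly two derivatives along field lines, the one cubic term that the dissipation cannot control cancels: see (3.13).

At $B_c$ the form $K$ is not coercive. Incompressibility and the no-slip condition give substitutes, (3.4) and (4.1), which suffice for the nonlinear problem.

Several tools are borrowed. Field-line coordinates are classical; compare [CHZ]. Testing with the displacement is used in [W2]. The unknown $W$ below is in the spirit of Alinhac's good unknown [A]. Section 4 uses the two-tier principle of Guo and Tice [GT]. Section 2 is standard Stokes theory in the style of [B], proved here in the form we need.

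## 2. Local theory

This section also applies to general $\rho(x_d)$ and to the periodic channel. We write $\|\cdot\|$ for $L^2$ norms.

We have $\mathcal Y_j\subset L^\infty(\mathcal I;H^j)$, with one-sided traces in $H^{j+1/2}(\Sigma)$. Since $k_0>(d-1)/2$, for $j\ge k_0$

$$\|f_1f_2\|_{\mathcal X_j}\lesssim\|f_1\|_{\mathcal Y_j}\|f_2\|_{\mathcal X_{k_0}}+\|f_1\|_{\mathcal Y_{k_0}}\|f_2\|_{\mathcal X_j}.\tag{2.1}$$

By the Leibniz rule, $\mathcal Y_j\subset L^\infty$ is an algebra with the analogous estimate.

Let $\mathbb T_j$ consist of the functions on $(0,T)\times\Sigma$ whose extension by zero lies in $L^2(\mathbb R;H^{j+1/2})\cap H^{1/4}(\mathbb R;H^j)$. Indicators of intervals are uniformly bounded multipliers on $H^{1/4}(\mathbb R)$. For $T\le1$, $j\ge k_0$ and $c\in C^{1/2}([0,T];\mathcal Y_j)$, the difference-quotient form of the $H^{1/4}$ norm gives, for either trace of $c$,

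$$\begin{gathered}\|c\varphi\|_{\mathbb T_j}\lesssim\|c\|_{C^{1/2}\mathcal Y_j}\|\varphi\|_{\mathbb T_{k_0}}+\|c\|_{C^{1/2}\mathcal Y_{k_0}}\|\varphi\|_{\mathbb T_j},\\ \|c\|_{\mathbb T_j}\lesssim T^{1/4}\|c\|_{C^{1/2}\mathcal Y_j}.\end{gathered}\tag{2.2}$$

On $[0,T]$ define

$$\|(u,q)\|_{\mathbb S_j}=\|u\|_{C\mathcal Y_j}+\|(u_t,\nabla q)\|_{L^2\mathcal X_j}+\|\nabla u\|_{L^2\mathcal Y_j}+\|(\nabla u|_{\Sigma\pm},[q])\|_{\mathbb T_j}.$$

A *strong solution* has $(u,q)\in\mathbb S_{k_0}$ on bounded time intervals. Pressures are taken modulo functions of time.

### 2.1 The Stokes problem

In the next two lemmas fix a horizontal frequency $\xi$, so that $\nabla=(i\xi,\partial_d)$. A prime denotes $\partial_d$, and $w_*$ is the horizontal part of a vector $w$.

**Lemma 4.** *If $\operatorname{div}Y=0$ and $Y''-\nabla q=F$ on $(0,\ell)$ or on $(-m,0)$, then*
$$\|Y''\|+\|\nabla q\|\lesssim\|F\|+\langle\xi\rangle\|Y'\|.$$

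*Proof.* The identity $Y_d''=-i\xi\cdot Y_*'$ bounds $Y_d''$, hence $q'$. Cut the interval into pieces of length comparable to $\langle\xi\rangle^{-1}$. On each piece, integrate $i\xi q=Y_*''-F_*$ against a bump function of integral one, and integrate by parts once. Poincaré's inequality on each piece then gives $|\xi|\|q\|\lesssim\|q'\|+\langle\xi\rangle\|Y'\|+\|F\|$. The equation bounds $Y_*''$. ∎

For $\tau\in\mathbb R$ put $\kappa^2=1+|\tau|+|\xi|^2$ and $\|w\|_{n,\kappa}=\sum_{i\le n}\kappa^{n-i}\|w^{(i)}\|$. Recall that $\kappa^{1/2}\|w\|_\infty\lesssim\|w\|_{1,\kappa}$.

**Lemma 5.** *Let $r=\operatorname{div}R\in L^2(\mathcal I)$, with $R_d=0$ on $\partial\mathcal I$. There is $\mathcal B_\tau R\in H^1_0(\mathcal I)$, depending linearly on $r$ alone, with divergence $r$ and*

$$\|\mathcal B_\tau R\|_{1,\kappa}\lesssim(1+|\tau|)^{1/2}\|R\|+\|r\|,\qquad \|\mathcal B_\tau R\|_{2,\kappa}\lesssim(1+|\tau|)\|R\|+|\xi|\|r\|+\|r'\|.$$

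*Proof.* Let $w=\nabla\varphi$, where $\varphi''-|\xi|^2\varphi=r$ with Neumann conditions. Then

$$\|w\|\le\|R\|,\qquad |\xi|\|w\|+\|w'\|\lesssim\|r\|,\qquad \|w''\|\lesssim|\xi|\|r\|+\|r'\|.$$

So $w$ satisfies the stated bounds, and $w_d=0$ at the walls. Fix a smooth $\theta$ of small support with $\theta(0)=0$ and $\theta'(0)=1$. Subtract from $w$ the divergence-free field

$$\Big(w_*(\ell)\,\theta'(\kappa(x_d-\ell)),\ -i\kappa^{-1}\xi\cdot w_*(\ell)\,\theta(\kappa(x_d-\ell))\Big)$$

and its analogue at $-m$. For $n=1,2$ their norms $\|\cdot\|_{n,\kappa}$ are $\lesssim\kappa^{n-1/2}\|w\|_\infty\lesssim\|w\|_{n,\kappa}$. ∎

**Lemma 6.** *Let $T\le1$, $u_0\in H_0^1$, $R_d|_{\partial\Omega}=0$ and $\operatorname{div}u_0=\operatorname{div}R(0)$. The problem*

$$\begin{gathered}\rho u_t-\operatorname{div}(\mu\mathbb Du)+\nabla q=F\ \text{ in }\Omega_\pm,\qquad [\mu\mathbb Du-qI]e_d=G,\\ \operatorname{div}u=\operatorname{div}R\ \text{ in }\Omega,\qquad u(t)\in H^1_0,\qquad u(0)=u_0\end{gathered}$$

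*has a unique solution whenever the right side below is finite. Uniformly in $T$,*

$$\|(u,q)\|_{\mathbb S_j}\lesssim\|u_0\|_{\mathcal Y_j}+\|F\|_{L^2\mathcal X_j}+\|G\|_{\mathbb T_j}+\|R\|_{H^1\mathcal X_j}+\|\operatorname{div}R\|_{L^2\mathcal Y_j}.$$

*Proof.* Horizontal multipliers commute with the problem, so take $j=0$. Subtracting the Dirichlet heat flow of $u_0$ reduces to $u_0=0$. Replacing $R$ by its gradient part gives $R(0)=0$. Reflect $R$ evenly about $t=T$, and then extend all data by zero.

Take the Fourier transform in time and in the horizontal variables. The quantity

$$D=\|F\|+\kappa^{1/2}|G|+(1+|\tau|)\|R\|+|\xi|\|r\|+\|r'\|$$

is bounded in $L^2_{\tau,\xi}$ by the norm of the data. Subtracting $\mathcal B_\tau R$ reduces to $R=0$, and changes $F$ and $\kappa^{1/2}G$ by $O(D)$.

Korn's inequality and Lax–Milgram on divergence-free $H_0^1(\mathcal I)$ fields give a solution, with $q$ as Lagrange multiplier. Testing with $u$ and taking real and imaginary parts gives

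$$\|u\|_{1,\kappa}^2\lesssim\|F\|\|u\|+|G||u(0)|.$$

Hence $\kappa\|u\|_{1,\kappa}\lesssim D$. Lemma 4 with $Y=\mu u$ gives $\|u\|_{2,\kappa}+\|\nabla q\|\lesssim D$. The trace inequality and the jump condition give $\kappa^{1/2}(|\nabla u(0\pm)|+|[q]|)\lesssim D$.

Plancherel's theorem and the embedding $H^1L^2\cap L^2H^2\subset CH^1$ now give the estimate. The energy identity shows that $u=0$ for $t\le0$, and it also gives uniqueness. ∎

### 2.2 The nonlinear problem

We shall relabel particles, so we allow $J=\det\nabla X\ne1$:

$$\begin{gathered}X_t=u,\qquad A:\nabla u=0,\qquad u(t)\in H_0^1,\qquad \rho Ju_t-\operatorname{div}\big((\mu\mathbb D^Xu-qI)A\big)=\mathfrak f,\\ \mathfrak f=\partial_{\bar B}(J^{-1}\partial_{\bar B}X)+g\rho(A-JI)e_d.\end{gathered}\tag{2.3}$$

Here $J_t=0$, and the case $J=1$ is (1.1).

**Proposition 7.** *For $k\ge k_0$ there are $T_0,\varepsilon_1>0$ with the following property. Suppose $X_0-x$ and $u_0$ lie in $H^1_0$ and $A_0:\nabla u_0=0$. Put $N_j=|(X_0-x,u_0)|_j$ and suppose $N_k\le\varepsilon_1$.*

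*(a) Problem (2.3) has a unique strong solution on $[0,T_0]$, and $\|(u,q)\|_{\mathbb S_j}\lesssim N_j$ for $j=k_0,k$.*

*(b) Suppose that on $[0,T]\subset[0,T_0]$ the same $X,u$ satisfy (2.3) with $(q,\mathfrak f)$ replaced by $(\tilde q,F)$, where $(u,\tilde q)\in\mathbb S_{k_0}$. Then*
$$\|(u,\tilde q)\|_{\mathbb S_{k_0}}\lesssim\|u_0\|_{\mathcal Y_{k_0}}+\|F\|_{L^2\mathcal X_{k_0}}.$$

*Proof.* Given $(u,q)$ with $u(0)=u_0$, set $\Gamma=\nabla X_0-I+\int_0^t\nabla u$. Then

$$\|\Gamma\|_{C^{1/2}\mathcal Y_j}+\|\Gamma_t\|_{L^2\mathcal Y_j}\lesssim Z_j:=N_j+\|(u,q)\|_{\mathbb S_j}.$$

Write $O(\Gamma)$ for analytic functions of $\Gamma$ vanishing at $0$. Problem (2.3) is the problem of Lemma 6 with two kinds of source terms.

The *geometric terms* are

$$F=O(\Gamma)(\rho u_t,\nabla q)+\operatorname{div}(\mu O(\Gamma)\nabla u),\qquad G=[\mu O(\Gamma)\nabla u]+O(\Gamma)[q],\qquad R=(I-A)^Tu.$$

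Here we used $[Ae_d]=0$. Piola's identity gives $\operatorname{div}R=(I-A):\nabla u$. By (2.1) and (2.2), the norm of these terms in Lemma 6 is

$$\lesssim Z_{k_0}\|(u,q)\|_{\mathbb S_j}+Z_j\|(u,q)\|_{\mathbb S_{k_0}}.\tag{2.4}$$

The force $\mathfrak f$ adds $\operatorname{div}O(\Gamma)+\rho O(\Gamma)$ to $F$ and $[O(\Gamma)]$ to $G$. These terms have norm $\lesssim T_0^{1/4}Z_j$.

The same product estimates apply to differences. So for small $T_0$ and $\varepsilon_1$, the solution map is a contraction on a ball of radius $C\varepsilon_1$, both in $\mathbb S_k$ and in $\mathbb S_{k_0}$. Absorbing the small terms gives the bounds in (a) and (b). Any strong solution lies in the $\mathbb S_{k_0}$ ball for a short time, and remains there by the bound in (a) and continuity. This proves uniqueness. ∎

For $d=2$ we have $(A-I)e_2=(-\partial_1\eta_2,\partial_1\eta_1)$. Testing (1.1) with $u$ therefore gives

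$$E'=-\frac12\int\mu|\mathbb D^Xu|^2dx,\qquad E=\int\Big(\frac\rho2|u|^2+\frac12|\partial_{\bar B}\eta|^2-g\rho\,\eta_2\partial_1\eta_1\Big)dx.\tag{2.5}$$

## 3. Proof of Theorem 1

Here $d=2$, $\bar B=Be_1$, $\mathcal X=\mathcal X_1$ and $\mathcal Y=\mathcal Y_1$.

### 3.1 Field-line coordinates

Consider maps $x\mapsto(r(x),x_2)$ with $r$ Lipschitz, $\nabla r-e_1\in\mathcal Y$ and $\inf\partial_1r>0$. They are bi-Lipschitz, preserve $\Omega_\pm$, and multiply $\partial_1$ by a factor in $1+\mathcal Y$. Now $\mathcal Y=\{f:f,\partial_1f\in H^1(\Omega_\pm)\}$, and its elements are multipliers on $H^1(\Omega_\pm)$. Hence these maps form a group and preserve $\mathcal X$, $\mathcal Y$ and $\mathbb S_1$. The constants are uniform when $\|\nabla r-e_1\|_{\mathcal Y}$ is small. By the chain rule, (2.3) is invariant under such a relabelling.

At each time use the coordinates $(s,z)=(X_1(t,x),x_2)$, and write

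$$\eta=(\chi,h)(t,s,z),\qquad H=1+h_z.$$

For the rest of this section, derivatives, integrals and norms refer to $(s,z)$.

The physical position is $(s,z+h)$ and the original label is $(s-\chi,z)$. These two maps have the same Jacobian, so $1-\chi_s=H$. Thus the nonlinear volume constraint becomes linear:

$$\operatorname{div}\eta=0,\qquad \eta_s=(-h_z,h_s).$$

The material derivative is $D_t=\partial_t+u_1\partial_s$. Put $\lambda=\partial_su_1$, and let $b=\mathbf B/B=(1,h_s)/H=e_1+\eta_s/H$. Then

$$D_t\eta=u,\qquad D_tH=-\lambda H,\qquad D_tb=\frac{u_s}H,\qquad \frac d{dt}\int Hf=\int HD_tf.\tag{3.1}$$

The physical derivatives are $\partial_2^X=H^{-1}\partial_z$ and $\partial_1^X=\partial_s-h_s\partial_2^X$. The momentum equation reads

$$\begin{gathered}\rho HD_tu-\operatorname{div}\sigma+\operatorname{div}(qA)=B^2b_s-g\rho\nabla h,\\ \sigma=\mu(\mathbb D^Xu)A,\qquad A=\begin{pmatrix}H&-h_s\\0&1\end{pmatrix}.\end{gathered}\tag{3.2}$$

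Also $\eta_t=A^Tu$. The norm we propagate is

$$\mathcal E=\|\eta\|_{H^1}+\|\eta_s\|_{\mathcal Y}+\|u\|_{\mathcal Y}\simeq\|\eta\|_{H^1}+\|\eta_{ss}\|_{H^1}+\|u\|_{\mathcal Y}.$$

Initially $\mathcal E(0)\lesssim\varepsilon$.

**Restarting.** Suppose $\mathcal E(t_0)$ is small. Take the coordinates $(s,z)$ at time $t_0$ as new particle labels. The initial map is then $(s,z+h)$, so $N_1\lesssim\mathcal E(t_0)$. Proposition 7 continues the solution uniquely to $t_0+T_0$. On this interval the change from the new labels to the current coordinates is close to the identity, and $\eta(t)=\eta(t_0)+\int_{t_0}^tu$ in the new labels. Therefore

$$\mathcal E(t)\le C_1\mathcal E(t_0)\qquad(t_0\le t\le t_0+T_0).\tag{3.3}$$

### 3.2 Coercivity at the threshold

Let $\Lambda(z)$ be the tent function, affine on each layer, with $\Lambda(0)=1$ and $\Lambda(-m)=\Lambda(\ell)=0$.

**Lemma 8.** *Consider two layers in the infinite channel, with $|B|\ge B_c$. For divergence-free $w=(\chi,h)\in H_0^1$ define*

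$$a(s)=\frac{\int h\,dz}{\int\Lambda\,dz},\qquad f=h_z-a\Lambda'.$$

*Then*

$$\|h_s\|^2+\|a_s\|^2+\|f\|^2\lesssim K(w),\qquad \|\nabla h\|^3\lesssim\|\nabla w\|\,K(w).\tag{3.4}$$

*Proof.* For each $s$, the function $f_0=h_z-h(s,0)\Lambda'$ is orthogonal to $\Lambda'$. Also $\int\Lambda'^2dz=1/\ell+1/m$. Hence

$$K(w)=(B^2-B_c^2)\|\nabla h\|^2+B_c^2\big(\|h_s\|^2+\|f_0\|^2\big).\tag{3.5}$$

Poincaré's inequality gives $\|a-h(\cdot,0)\|\lesssim\|f_0\|$, and clearly $\|a_s\|\lesssim\|h_s\|$. This proves the first bound.

In the upper layer $\chi_s=a/\ell-f$. Multiply by $a$, integrate by parts in $s$, and average over $\ell-\theta<z<\ell$. Since $\chi=0$ at $z=\ell$,

$$\|a\|^2/\ell\le\theta^{1/2}\|a_s\|\|\chi_z\|+\theta^{-1/2}\|a\|\|f\|.$$

So $\|a\|^2\lesssim\theta^{1/2}K^{1/2}\|\nabla w\|+K/\theta$ for all $0<\theta\le\ell$. Since $K\lesssim\|\nabla w\|^2$, we may take $\theta=c(K/\|\nabla w\|^2)^{1/3}$, or let $\theta\to0$ if $K=0$. This gives $\|a\|^3\lesssim\|\nabla w\|K$. Finally, $\|\nabla h\|\lesssim\|a\|+K^{1/2}$. ∎

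By (3.5), $B_*\le B_c$ for two layers. So there are two cases to treat.

* In the *critical case*, two layers with $|B|=B_c$, define $a$ and $f$ from $\eta$ as in Lemma 8.
* In the *strict case* $|B|>B_*$, put $a=0$ and $f=h_z$. Then $\|\nabla w_2\|^2\lesssim K(w)$, and (3.4) is immediate.

Set

$$\alpha=\|\nabla h\|,\qquad \delta^2=K(\eta)+K(\eta_{ss}),\qquad U=\|\nabla u\|.$$

Apply (3.4) to $\eta$ and $\eta_{ss}$, and interpolate in $s$. In both cases we obtain

$$\begin{gathered}\|h_s\|_{\mathcal Y}+\|\nabla h_s\|_{\mathcal X}+\|f\|_{\mathcal X}+\|a_s\|_{H^1}\lesssim\delta\lesssim\mathcal E,\qquad \|a\|_{H^1}\lesssim\alpha,\\ \alpha^3\lesssim\mathcal EK(\eta),\qquad \alpha^2+\alpha\|\chi\|_{L^2_zL^\infty_s}\lesssim\mathcal E\delta.\end{gathered}\tag{3.6}$$

In the critical case the last bound uses $\|\chi\|_{L^2_zL^\infty_s}^2\lesssim\|\chi\|\|\chi_s\|\le\mathcal E\alpha$. In the strict case it follows from $\alpha\lesssim\delta$.

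We shall repeatedly use $\|\nabla h\|_{\mathcal Y}\lesssim\mathcal E$, the embedding $\mathcal Y\subset L^\infty$, and

$$\|f_1f_2\|\le\|f_1\|_{L^\infty_zL^2_s}\|f_2\|_{L^2_zL^\infty_s}\lesssim\|f_1\|_{\mathcal Y_0}\|f_2\|_{\mathcal X}.\tag{3.7}$$

The part of the force not controlled by $\delta$ is hydrostatic. To remove it, put

$$\pi=g\,a(s)\int_0^z\rho\Lambda',\qquad \tilde q=q+\pi.$$

With $\tilde q$ in place of $q$, the right side of (3.2) becomes

$$F=B^2b_s+\big(H\pi_s-h_s\pi_z-g\rho h_s,\ -g\rho f\big),\qquad \|F\|_{\mathcal X}\lesssim\delta.\tag{3.8}$$

Define

$$\mathcal M=\|D_tu\|_{\mathcal X}+\|\nabla u\|_{\mathcal Y}+\|\nabla\tilde q\|_{\mathcal X}+\|[\tilde q]\|_{L^2(\Sigma)},\qquad \mathcal D=\mathcal M+\delta.$$

Interpolation in $s$ gives $\|u\|_{\mathcal Y}^2\lesssim U\mathcal M$.

Let $\bar q(s)$ be the vertical mean of $\tilde q$. Write $q=q^\flat+p$, with $q^\flat=\tilde q-\bar q$ and $p=\bar q-\pi$. Then $p$ has no jump, and

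$$\|q^\flat\|_{\mathcal Y}+\|p_s\|_{L^\infty_zH^1_s}\lesssim\mathcal D,\qquad \|p_z\|_{L^\infty_zH^1_s}\lesssim\alpha.\tag{3.9}$$

### 3.3 The a priori estimate

**Proposition 9.** *There are $\varepsilon_2$ and $C_2$, independent of $T$, such that every strong solution with $\mathcal E\le\varepsilon_2$ on $[0,T]$ satisfies*

$$\mathcal N^2:=\sup_{[0,T]}\mathcal E^2+\int_0^T\mathcal D^2\le C_2^2\varepsilon^2.$$

*Proof.* Note that $\mathcal N<\infty$. We shall prove

$$\mathcal N^2\lesssim\mathcal R:=\varepsilon^2+\varepsilon^{1/2}\mathcal N^{3/2}+\varepsilon_2\mathcal N^2.$$

For small $\varepsilon_2$, Young's inequality then gives the claim. Observe that $\varepsilon\mathcal N+\varepsilon^{4/3}\mathcal N^{2/3}\lesssim\mathcal R$.

**Step 1: the physical energy.** In the present coordinates, the energy (2.5) is

$$E=\frac12\int\rho H|u|^2+\mathcal P,\qquad 2\mathcal P=B^2\int\frac{|\nabla h|^2}H+2g\int\rho hh_z.$$

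By (3.4) and (3.6),

$$|2\mathcal P-K(\eta)|\lesssim\int|\nabla h|^3\lesssim\|a\|_{H^1}^3+\mathcal E\big(\|f\|^2+\|h_s\|^2\big)\lesssim\mathcal EK(\eta).$$

Hence $\mathcal P\simeq K(\eta)$, and $E\simeq\|u\|^2+K(\eta)\lesssim\mathcal D^2$. By Korn's inequality, $E'+cU^2\le0$. Integrating this with the weights $1$ and $1+t$ gives

$$\sup E+\int_0^TU^2\lesssim\varepsilon^2,\qquad \sup(1+t)E+\int_0^T(1+t)U^2\lesssim\mathcal N^2.\tag{3.10}$$

Since $(1+t)^{-1/4}\in L^6(0,\infty)$,

$$\|U\|_{L^{3/2}_t}\lesssim\|(1+t)^{1/4}U\|_{L^2_t}\lesssim(\varepsilon\mathcal N)^{1/2}.$$

By (3.6), $\|\alpha\|_{L^3_t}\lesssim\mathcal N$ and $\alpha^3\lesssim\mathcal N\varepsilon^2$. Therefore

$$\sup\alpha^2+\int_0^TU(\alpha+\mathcal M)\lesssim\mathcal R.\tag{3.11}$$

**Step 2: parabolic regularity.** Restart at $t_0$ and apply Proposition 7(b) with the force (3.8). For $t_0\le t_1\le\min(t_0+T_0,T)$,

$$\|u(t_1)\|_{\mathcal Y}^2+\int_{t_0}^{t_1}\mathcal M^2\lesssim\|u(t_0)\|^2_{\mathcal Y}+\int_{t_0}^{t_1}\delta^2.$$

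Use $t_0=0$ for times up to $T_0$, and average over $t_0$ for later times. Since $\|u\|^2_{\mathcal Y}\lesssim U\mathcal M$, (3.11) gives

$$\sup\|u\|_{\mathcal Y}^2+\int_0^T\mathcal M^2\lesssim\mathcal R+\int_0^T\delta^2.$$

**Step 3: the estimate for $\eta$.** Test (3.2) with $\eta$. The right side gives $-2\mathcal P$. The inertial term gives

$$\frac d{dt}\int\rho Hu\cdot\eta-\int\rho H|u|^2.$$

For the viscous term put $\zeta=\chi_z+h_s$. Then $\nabla\eta=\zeta\,e_1\otimes e_2+O(|\nabla h|)$. By (3.1),

$$D_t\zeta=H\partial_zu_1+\partial_su_2-\lambda h_s,$$

so $\sigma_{12}=\mu HD_t\zeta+O(|\nabla h||\nabla u|)$. Moreover

$$\big\||\nabla h||\nabla u|\big\|\lesssim\|a\|_\infty U+(\|f\|+\|h_s\|)\|\nabla u\|_\infty\lesssim\alpha U+\mathcal D^2.$$

It follows that

$$\int\sigma:\nabla\eta=\frac12\frac d{dt}\int\mu H\zeta^2+O(\alpha U+\mathcal E\mathcal D^2).$$

For the pressure, use $A:\nabla\eta=-h_z^2-h_s\chi_z$. Also $\int\eta\cdot\nabla p=0$, since $\eta\in H_0^1$ is divergence free. The pressure term is therefore

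$$\int q^\flat(h_z^2+h_s\chi_z)+\int\chi(h_zp_s-h_sp_z).$$

By (3.6) and (3.9), its absolute value is

$$\lesssim\mathcal D(\alpha^2+\delta\mathcal E)+\|\chi\|_{L^2_zL^\infty_s}\,\alpha\mathcal D\lesssim\mathcal E\mathcal D^2.$$

Now integrate in time. Use (3.11), together with $|\int\rho Hu\cdot\eta|\lesssim\varepsilon\mathcal N$ and $\|\eta\|_{H^1}\lesssim\|\zeta\|+\alpha$. We obtain

$$\sup\|\eta\|^2_{H^1}+\int_0^TK(\eta)\lesssim\mathcal R.$$

**Step 4: the estimate for $\eta_{ss}$.** Define

$$W=Hb_s=\eta_{ss}+\chi_{ss}(b-e_1)\in H_0^1(\Omega).$$

Then $A^TW=\eta_{ss}$, so $A:\nabla W=0$. By (3.6) and (3.7),

$$\begin{gathered}\|W\|_{H^1}\simeq\|\eta_{ss}\|_{H^1},\qquad \|W\|_{\mathcal X}\lesssim\delta,\\ \|W-\eta_{ss}\|_{\mathcal X}+\|b_s-\eta_{ss}\|_{\mathcal X}\lesssim\mathcal E\delta.\end{gathered}$$

We have $\partial_1^XW=W_s-h_s\partial_2^XW$, $\|h_s\|_\infty\lesssim\delta$ and $\partial_2^XW_2=-\partial_1^XW_1$. Hence

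$$\|\partial_1^XW\|+\|\partial_2^XW_2\|\lesssim\delta.\tag{3.12}$$

Only the entry $\partial_2^XW_1$ of $\nabla^XW$ is not controlled by the dissipation.

Apply $\partial_s^2$ to (3.2). For almost every $t$ the result holds in $H^{-1}(\Omega)$, and we pair it with $W$.

*Viscosity.* The terms in which $\partial_s$ falls on a coefficient satisfy

$$\|\sigma_{ss}-\mu(\mathbb D^Xu_{ss})A\|\lesssim\big\||\nabla h_s||\nabla u_s|\big\|+\big\||\nabla h_{ss}|+|\nabla h_s|^2\big\|\,\|\nabla u\|_\infty\lesssim\mathcal D^2.$$

Consequently

$$\int\sigma_{ss}:\nabla W=\int\mu H\,\nabla^Xu_{ss}:\mathbb D^XW+O(\mathcal E\mathcal D^2).$$

From (3.1), $[D_t,\partial_s]=-\lambda\partial_s$ and $W_1=-H_s/H$, we obtain

$$u_{ss}=D_tW+2\lambda W-W_1u_s.$$

In particular $D_tW\in L^2_tH^1$. Commuting $D_t$ with the physical gradient gives $\nabla^Xu_{ss}=D_t\nabla^XW+Q$, where

$$Q_{ij}=\sum_k\partial_j^Xu_k\,\partial_k^XW_i+\partial_j^X(2\lambda W_i-W_1\partial_su_i).$$

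By (3.7), $\|Q\|\lesssim\mathcal E\mathcal D$. The diagonal entries of $Q$ are paired with entries covered by (3.12), so they contribute $O(\mathcal E\mathcal D^2)$. The entry $Q_{21}$ does not contain $\partial_2^XW_1$, so $\|Q_{21}\|\lesssim\mathcal D^2$.

The remaining entry is

$$Q_{12}=\partial_2^Xu_1\,\partial_1^XW_1+(\partial_2^Xu_2+\lambda)\,\partial_2^XW_1+W_1\partial_2^X\lambda.$$

Incompressibility gives $\partial_2^Xu_2+\lambda=h_s\partial_2^Xu_1$. Hence

$$Q_{12}=\partial_2^Xu_1\,\partial_sW_1+W_1\,\partial_2^X\lambda.\tag{3.13}$$

The uncontrolled entry has disappeared, and $\|Q_{12}\|\lesssim\mathcal D^2$. Thus

$$\int\sigma_{ss}:\nabla W=\frac14\frac d{dt}\int\mu H|\mathbb D^XW|^2+O(\mathcal E\mathcal D^2).$$

*Pressure.* Since $A:\nabla W=0$ and $\operatorname{div}A_{ss}=0$, the pressure term equals

$$-\int(2q_sA_s+q^\flat A_{ss}):\nabla W+\int W\cdot A_{ss}\nabla p.$$

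By (3.7) and (3.9), the first integral is $O(\mathcal D\delta\mathcal E)$. The second is $O(\delta^2(\mathcal D+\alpha))$. Both are $O(\mathcal E\mathcal D^2)$.

*Magnetic and gravitational forces.* Moved to the left side, these give

$$B^2\int b_{ss}\cdot W_s+g\int\rho\nabla h_{ss}\cdot W=K(\eta_{ss})+O(\mathcal E\delta^2).$$

*Inertia.* We have $\|HD_tu-u_t\|_{\mathcal X}\lesssim\mathcal E\mathcal M$. Hence

$$\begin{aligned}-\int\rho\,\partial_s(HD_tu)\cdot W_s&=-\int\rho\,u_{st}\cdot\eta_{sss}+O(\mathcal E\mathcal D^2)\\ &=\frac d{dt}\int\rho\,u_{ss}\cdot\eta_{ss}-\int\rho\,u_{ss}\cdot(A^Tu)_{ss}+O(\mathcal E\mathcal D^2).\end{aligned}$$

The second equality is justified by mollifying in $s$. The last integral is $O(\|u\|_{\mathcal Y}^2)=O(U\mathcal M)$.

Adding the four contributions,

$$\frac d{dt}\int\Big(\frac{\mu H}4|\mathbb D^XW|^2+\rho\,u_{ss}\cdot\eta_{ss}\Big)+K(\eta_{ss})\lesssim U\mathcal M+\mathcal E\mathcal D^2.$$

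The cross term satisfies

$$\Big|\int\rho\,u_{ss}\cdot\eta_{ss}\Big|\lesssim\|u_s\|\|\eta_{sss}\|\lesssim\|u\|^{1/2}\mathcal E^{3/2}\lesssim\mathcal R.$$

Korn's inequality and (3.11) now give

$$\sup\|\eta_{ss}\|_{H^1}^2+\int_0^TK(\eta_{ss})\lesssim\mathcal R.$$

Steps 2–4 together give $\mathcal N^2\lesssim\mathcal R$. ∎

### 3.4 Conclusion

Enlarge $C_2$ so that $\mathcal E(0)\le C_2\varepsilon$. Take $\varepsilon$ so small that restarting applies when $\mathcal E\le C_2\varepsilon$, and that $C_1C_2\varepsilon\le\varepsilon_2$.

Suppose $\mathcal E\le C_2\varepsilon$ on $[0,t_0]$. By (3.3) the solution continues to $t_0+T_0$ with $\mathcal E\le\varepsilon_2$. Proposition 9 then restores the bound $C_2\varepsilon$. By induction the solution is global and unique. Each bounded time interval involves finitely many relabellings, so it is a strong solution in the original labels.

The uniform bounds follow from $\mathcal E\lesssim\varepsilon$, because $\mathbf B\cdot\nabla=BH^{-1}\partial_s$ and $h_\Sigma=h(\cdot,0)$. By (3.10),

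$$\|u\|^2+K(\eta)\lesssim\varepsilon^2(1+t)^{-1}.$$

Also $\|b-e_1\|+\|h_\Sigma\|\lesssim\alpha$. The decay rates follow from $\alpha^2\lesssim K(\eta)$ in the strict case and $\alpha^3\lesssim\varepsilon K(\eta)$ in the critical case. Uniform convergence follows from $\|\varphi\|_\infty\lesssim\|\varphi\|^{1/4}\|\varphi\|_{\mathcal Y}^{3/4}$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We return to the coordinates $x$. On divergence-free pairs in $H_0^1$, the linearized problem is

$$\eta_t=u,\qquad \rho u_t-\operatorname{div}(\mu\mathbb Du-qI)=\partial_{\bar B}^2\eta-g\rho\nabla\eta_d.$$

The contraction argument of Proposition 7, without the geometric terms, defines its solution operator $S(t)$.

**Lemma 10.** *If $|\bar B_d|\ge B_c$, then for $j\ge k_0$ and $r\ge0$,*
$$|S(t)V|_j\lesssim(1+t)^{-r/4}|V|_{j+r}.$$

*Proof.* Fix the horizontal frequency $\xi$.

*Coercivity with a loss.* Multiplication by $\exp(ix_d\,\bar B_*\cdot\xi/\bar B_d)$ conjugates $\partial_{\bar B}$ to $\bar B_d\partial_d$. Cauchy–Schwarz on each layer therefore gives

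$$\|\partial_{\bar B}\eta_d\|^2\ge\bar B_d^2\Big(\frac1\ell+\frac1m\Big)|\eta_d(0)|^2\ge\gamma|\eta_d(0)|^2.$$

Hence $K(\eta)\ge\|\partial_{\bar B}\eta_*\|^2\gtrsim\|\eta_*\|^2$, and $\|\eta_*'\|^2\lesssim\langle\xi\rangle^2K(\eta)$. Incompressibility gives $\|\eta_d\|\lesssim\|\eta_d'\|\le|\xi|\|\eta_*\|$. So

$$\|\nabla\eta\|^2\lesssim\langle\xi\rangle^4K(\eta).\tag{4.1}$$

*A Lyapunov functional.* Let $M(w)=\int\rho|w|^2$ and $\mathsf D(w)=\frac12\int\mu|\mathbb Dw|^2\simeq\|\nabla w\|^2$. We use the same letters for the associated real bilinear forms. Testing with $u$, $\eta$ and $u_t$ (after mollifying in time) gives

$$\begin{aligned}L_1&=\tfrac12\big(M(u)+K(\eta)\big),&\dot L_1&=-\mathsf D(u),\\ L_2&=M(u,\eta)+\tfrac12\mathsf D(\eta),&\dot L_2&=M(u)-K(\eta),\\ L_3&=\tfrac12\mathsf D(u)+K(\eta,u),&\dot L_3&=K(u)-M(u_t).\end{aligned}$$

Put $L=\langle\xi\rangle^2(L_1+\theta L_2)+\theta^2L_3$, with a small fixed $\theta>0$. Since $\langle\xi\rangle^2M+K\lesssim\mathsf D$,

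$$L\simeq\langle\xi\rangle^2\|\nabla\eta\|^2+\|\nabla u\|^2,\qquad -\dot L\gtrsim\|u_t\|^2+\langle\xi\rangle^2\big(\|\nabla u\|^2+K(\eta)\big).$$

By (4.1), $L(t)\le e^{-ct\langle\xi\rangle^{-4}}L(0)$.

*The second normal derivative.* Apply Lemma 4 on each layer to $Y=\mu u+\bar B_d^2\eta$. This gives

$$\|\mu\eta_t''+\bar B_d^2\eta''\|^2\lesssim\|u_t\|^2+\langle\xi\rangle^2\big(\|\nabla u\|^2+\|\nabla\eta\|^2\big)\lesssim L-\dot L.$$

So for a large constant $C$, the function $y=\|\sqrt\mu\,\eta''\|^2+CL$ satisfies $\dot y+cy\lesssim L$. Therefore $y(t)\lesssim e^{-c't\langle\xi\rangle^{-4}}y(0)$.

Finally, $|(\eta,u)|_j^2\simeq\int\langle\xi\rangle^{2j}y\,d\xi$ and $e^{-c't\langle\xi\rangle^{-4}}\lesssim(1+t)^{-r/2}\langle\xi\rangle^{2r}$. ∎

We now treat the nonlinear problem. Let $\Pi=I-\mathcal B_0$ act on both components of $\mathsf U=(\eta,u)$. By Lemma 5, it is a bounded projection onto divergence-free pairs in each norm $|\cdot|_j$.

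If $\mathsf U$ satisfies (1.2), Piola's identity gives

$$\operatorname{div}u=\operatorname{div}\big((I-A)^Tu\big),\qquad \operatorname{div}\eta=\operatorname{div}\int_0^1\big(I-\operatorname{cof}(I+\theta\nabla\eta)\big)^T\eta\,d\theta.$$

The fields on the right are quadratically small. By Lemma 5 and (2.1), for small $\mathsf U$,

$$|\mathsf U-\Pi\mathsf U|_j\lesssim|\mathsf U|_{k_0}|\mathsf U|_j\qquad(j=k_0,k).\tag{4.2}$$

In particular $|\mathsf U|_j\simeq|\Pi\mathsf U|_j$.

Let $\mathsf U_n=\mathsf U(nT_0)$ and $V_n=\Pi\mathsf U_n$. The constraints (1.2) are preserved by the flow. On one time step, compare $\mathsf U(nT_0+t)$ with $S(t)V_n$ using Lemma 6.

The initial difference, the geometric terms and the nonlinear part of the force are all $O(|\mathsf U_n|_{k_0}|\mathsf U_n|_k)$. This follows from (4.2), (2.4), (2.1) and Proposition 7(a). The linear force of the difference carries the factor $T_0^{1/4}$ and is absorbed. Hence

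$$V_{n+1}=S(T_0)V_n+\mathcal G_n,\qquad |\mathcal G_n|_k\lesssim|V_n|_{k_0}|V_n|_k,$$

where $\mathcal G_n$ is a divergence-free pair.

Put $\beta=(k-k_0)/4>1$. Iterating this relation and using Lemma 10,

$$|V_n|_k\lesssim\varepsilon+\sum_{i<n}|V_i|_{k_0}|V_i|_k,$$
$$|V_n|_{k_0}\lesssim\varepsilon(1+n)^{-\beta}+\sum_{i<n}(n-i)^{-\beta}|V_i|_{k_0}|V_i|_k.$$

Since $\beta>1$, the quantity $\Theta_n=\max_{i\le n}\big(|V_i|_k+(1+i)^\beta|V_i|_{k_0}\big)$ satisfies

$$\Theta_{n+1}\le C\varepsilon+C\Theta_n^2.$$

For small $\varepsilon$, induction gives $\Theta_n\le2C\varepsilon$, so Proposition 7 applies at every step. It also supplies uniqueness and the bounds at intermediate times. This proves Theorem 2. ∎

## 5. Proof of Proposition 3

Since $|\bar B|<B_c$, there is $\psi\in C_c^\infty(\mathcal I)$, close to $\Lambda$ in $H^1$, with $|\bar B|^2\|\psi'\|^2<\gamma\psi(0)^2$. Fix a nonzero $\varphi\in C_c^\infty(\mathbb R)$ and let

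$$w=\big(-L\,\varphi(x_1/L)\psi'(x_2),\ \varphi'(x_1/L)\psi(x_2)\big).$$

This field is divergence free. Let $L\to\infty$ if $\bar B$ is horizontal, and $L\to0$ if it is vertical. In both cases

$$\frac{K(w)}{L\|\varphi'\|^2}\longrightarrow|\bar B|^2\|\psi'\|^2-\gamma\psi(0)^2<0.$$

Fix $L$ with $K(w)<0$. Take $u_0=0$, and let $X_0$ be the time-$\epsilon$ flow of $w$. Then (1.2) holds, and for small $\epsilon$

$$E(0)=\tfrac12\epsilon^2K(w)+O(\epsilon^3)<0.$$

The constraint $\det\nabla X=1$ reads $\partial_1\eta_1=\partial_2X_1\,\partial_1\eta_2-\partial_1X_1\,\partial_2\eta_2$. Integrating by parts in each layer gives

$$g\int\rho\,\eta_2\partial_1\eta_1\,dx=\frac\gamma2\int_\Sigma\eta_2^2\,\partial_1X_1\,dx_1=\frac\gamma2\|h_\Sigma\|^2.$$

By (2.5), $\frac\gamma2\|h_\Sigma(t)\|^2\ge-E(t)\ge-E(0)>0$. ∎
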